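\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\renewcommand{\O}{\mathcal O}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\ov}{\overline}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\GO}{\operatorname{GO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\adz}{\operatorname{ad}^0(\rhobar)}
\newcommand{\mr}{\mathrm{mr}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\bE}{\mathbf E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
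\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Minimally Ramified Deformations for Every Prime $p\neq\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rhobar$ be a symplectic or orthogonal mod $p$ representation of the Galois group of an $\ell$-adic field, with $\ell\neq p$. We construct a minimally ramified deformation condition for $\rhobar$ with no restriction on $p$. At $p=2$ its lifting ring is a normal complete intersection with integral special fiber, and we determine its singularities. This gives an explicit necessary and sufficient condition for the existence of a liftable condition of the expected dimension which does not increase ramification. We also show that the universal lifting ring always has a component whose normalization is formally smooth.
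\end{abstract}
\maketitle

\section{Introduction}

Fix distinct primes $\ell$ and $p$ and a finite extension $L$ of $\QQ_\ell$, with absolute Galois group $\Gamma_L$ and inertia group $I_L$. Let $\O$ be the ring of integers of a $p$-adic field, with uniformizer $\varpi$ and residue field $k$. Many global lifting theorems need a well-behaved family of local lifts at each ramified place away from $p$. For $\GL_n$ and every $p$, the minimally ramified lifts of Clozel, Harris, and Taylor \cite[\S2.4.4]{cht} form such a family.

Booher \cite[Theorem 1.1]{booher} constructed one for $\GSp_n$ and $\GO_n$ when $p>n$. It is a liftable deformation condition whose tangent space has dimension $h^0:=\dim H^0(\Gamma_L,\adz)$. Booher, Cotner, and Tang \cite{bct} treat all reductive groups when $p$ is large for the root datum, and they expect a similar result for pretty good $p>3$. Neither work addresses bad primes. Smoothness can fail at small primes, as Cotner \cite{cotner} has shown for adjoint groups such as $\operatorname{PGL}_2$ with $p=2$.

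We remove the hypothesis on $p$ from Booher's theorem, and determine what becomes of its conclusion at $p=2$. Let $G$ be $\GSp_n$ or $\GO_n$, the latter defined by a split quadratic form. Let $G^1$ be $\Sp_n$, $\Or_n$ (for even $n$), or $\SO_n$ (for odd $n$). Fix a continuous $\rhobar:\Gamma_L\to G(k)$ and a lift $\nu:\Gamma_L\to\O^\times$ of its similitude character. Let $R^\square$ be the universal ring for lifts with similitude character $\nu$.

Say that a quotient $R$ of $R^\square$ has \emph{constant type} if, at every point of $R$ valued in an algebraically closed field of characteristic $p$, the restriction to $I_L$ is conjugate to $\rhobar|_{I_L}$. This is a weak way of asking that the lifts be no more ramified than $\rhobar$.

\begin{thm}\label{thm:main}
Let $p\neq\ell$ be any prime. If $p=2$, assume that $\nu(-1)=1$ when $\nu$ is viewed as a character of $L^\times$. After a finite extension of $\O$, unramified if $p$ is odd, there is a minimally ramified deformation condition, with lifting ring $R^{\mr}$, such that the following hold.
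\begin{enumerate}
\item $R^{\mr}$ is an $\O$-flat normal complete intersection of relative dimension $\dim G^1$, and $R^{\mr}/\varpi$ is a domain. It has constant type and defines an irreducible component of $\Spec R^\square$.
\item The tangent space of the condition has dimension $h^0+e(\rhobar)$. Here $e(\rhobar)=0$ if $p$ is odd, and $e(\rhobar)\geq0$ is given by \eqref{eq:excess} if $p=2$.
\item The condition is liftable if and only if $e(\rhobar)=0$. If $e(\rhobar)>0$, then over no finite extension of $\O$ is there a liftable deformation condition of constant type with tangent space of dimension $h^0$.
\end{enumerate}
\end{thm}

Formal smoothness can be recovered for every $\rhobar$ by using a second component.

\begin{thm}\label{thm:normalization}
Under the same hypotheses and after the same extension, $\Spec R^\square$ has an irreducible component whose normalization is $\Spec\O[[x_1,\dots,x_{\dim G^1}]]$.
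\end{thm}

The normalization cannot be omitted. For $p=2$, every $L$, and every $n\geq4$, Example~\ref{ex:none} gives a $\rhobar$ with no formally smooth component. Remark~\ref{rmk:hyp} explains the condition on $\nu$ and the need for a ramified extension of $\O$.

\begin{example}
Let $p=2$ and $G=\GSp_n$, and suppose $\rhobar(I_L)$ is generated by a unipotent element $1+N$. Write $b$ for the symplectic form. Consider the even $i$ for which $b(N^{i-1}x,x)$ does not vanish identically on $\ker N^i$. For each such $i$, Frobenius acts on the multiplicity space of the Jordan blocks of size $i$, and fixes a subspace of some dimension $d_i\geq1$. Then $e(\rhobar)=\sum_i(d_i-1)$.

If $n=4$, $1+N=\left(\begin{smallmatrix}1_2&1_2\\0&1_2\end{smallmatrix}\right)$, and Frobenius acts trivially, then $e(\rhobar)=1$. Up to power series variables, $R^{\mr}$ is $\O[[x,y,z]]/(x^2+2x+(1+z)y^2)$.
\end{example}

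For odd $p$ both theorems follow quickly from the case of $\GL_n$, so the substance is at $p=2$. There the exponential map is unavailable, centralizers need not be smooth, and there are more unipotent classes than in characteristic zero \cite{hesselink}. We replace a unipotent isometry by its Wall form \cite{wall}, a bilinear form with no symmetry, and then shrink this form one step at a time. The induction is modelled on the removal of columns by Kraft and Procesi \cite{kp}. At each step the eigenvalue $1$ is lifted to $1$ or to $-1$, according to an invariant of Hesselink's. Thus inertia need not act unipotently on the lifts. Matching unipotent classes with non-unipotent classes in characteristic zero is an idea found in \cite{lusztig} and \cite{cotner}.

The main point is that every step is smooth relative to one symmetric bilinear form. All singularities therefore come from the scheme of symmetric forms equipped with an isometry. A variant of the induction produces only forms of rank one, and this proves Theorem~\ref{thm:normalization}.

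We do not treat spin or exceptional groups. When $e(\rhobar)>0$, we do not decide in general whether there is a formally smooth component of non-constant type.

\subsection{Structure of the Paper}
Section~\ref{sec:def} recalls the case of $\GL_n$ and deals with odd $p$. Section~\ref{sec:pure} contains the induction, and Section~\ref{sec:model} studies the singularities that occur. Sections~\ref{sec:tame} and \ref{sec:general} treat tame and general representations.

\subsection{Notation and Assumptions}
A coefficient ring is a complete local Noetherian $\O$-algebra with residue field $k$, and a bar denotes reduction to $k$. We write $A\to A_0$ for a small surjection of Artinian coefficient rings and $J$ for its kernel. Modules are finite and free. A map has \emph{constant rank} if its cokernel is free. This is a closed condition, given by minors. The kernel and image of such a map are direct summands, and their formation commutes with base change.

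Let $q$ be the size of the residue field of $L$, and let $\Lambda$ be the kernel of a surjection $I_L\to\ZZ_p$. It has pro-order prime to $p$. The quotient $T_q=\Gamma_L/\Lambda$ is topologically generated by $\tau$ and $\phi$, where $\tau$ generates $\ZZ_p$ and $\phi\tau\phi^{-1}=\tau^q$. From Section~\ref{sec:pure} on, $p=2$ and every element of $\ZZ_2^\times$ is a square in $\O$.

\section{Deformations of Galois Representations}\label{sec:def}

A deformation condition is given by a quotient $R$ of $R^\square$ which is stable under strict equivalence. Put $\adz=\Lie G^1_k$. The tangent space of the condition is the tangent space of $R/\varpi$ modulo $B^1(\Gamma_L,\adz)$, a space of dimension $\dim G^1-h^0$. So the condition is liftable with tangent space of dimension $h^0$ exactly when $R$ is a power series ring over $\O$ in $\dim G^1$ variables.

\begin{fact}[\cite{bg,bp}]\label{fact:dim}
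Every irreducible component of $\Spec R^\square[1/p]$ has dimension $\dim G^1$.
\end{fact}

Let $\tau$ be a residually unipotent automorphism of a module $W$. Call $(W,\tau)$ \emph{pure} if every $(\tau-1)^i$ has constant rank.

\begin{lem}\label{lem:linear}
Pure pairs, and isomorphisms between them, lift along $A\to A_0$.
\end{lem}

\begin{proof}
Lift the generator of each residual Jordan block of size $i$ to $\ker(\tau-1)^i$. By Nakayama's lemma this writes a pure pair as a sum of unipotent Jordan blocks, so pure pairs lift. Maps from a block of size $i$ to $W$ are elements of $\ker(\tau-1)^i$, so maps lift too.
\end{proof}

Enlarge $k$ so that the irreducible constituents $\theta$ of $\rhobar|_\Lambda$ are absolutely irreducible. Let $\Gamma_\theta\subset\Gamma_L$ be the stabilizer of the class of $\theta$.

\begin{fact}[{\cite[\S2.4.4]{cht}}]\label{fact:cht}
The dimension of $\theta$ is prime to $p$. There is a lift $\tilde\theta$ of $\theta$ to $\O$ which extends to $\Gamma_\theta$ and whose determinant has finite order prime to $p$ on $\Gamma_\theta\cap I_L$. Its restriction to $\Gamma_\theta\cap I_L$ is unique. For any $\GL_n$-valued lift $V$ of $\rhobar$, the $\theta$-isotypic part is $V_\theta=\tilde\theta\otimes W_\theta$, where $W_\theta=\operatorname{Hom}_\Lambda(\tilde\theta,V)$ is a representation of $\Gamma_\theta/\Lambda$. The lifts for which every $W_\theta$ is pure, with respect to a generator of inertia, are represented by a power series ring over $\O$ in $n^2$ variables.
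\end{fact}

By Lemma~\ref{lem:linear}, these are the lifts whose restriction to $I_L$ is strictly equivalent to one fixed lift over $\O$.

\begin{prop}
Theorems~\ref{thm:main} and \ref{thm:normalization} hold for odd $p$.
\end{prop}

\begin{proof}
Twisting by a square root of the pro-$p$ part of $\nu$, we may assume that $\nu$ is a Teichm\"uller lift. Let $*$ denote the adjoint for the pairing. The involution $\rho\mapsto\nu\cdot(\rho^*)^{-1}$ acts on $\GL_n$-valued lifts, and its fixed points are the $G$-valued lifts with similitude character $\nu$. It sends $\tilde\theta\otimes W_\theta$ to $(\tilde\theta^\vee\otimes\nu)\otimes W_\theta^\vee$. By the uniqueness in Fact~\ref{fact:cht}, it therefore acts on the power series ring described there.

Since $2\in\O^\times$, we may choose the variables to be eigenvectors. The fixed locus is then represented by a power series ring $R^{\mr}$, which has constant type. Its tangent space consists of the cocycles in $\adz$ whose class is unramified. The unramified classes form a space of dimension $h^0$. By Fact~\ref{fact:dim}, $R^{\mr}$ defines a component.
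\end{proof}

\section{Pure Lifts of Isometries and Bilinear Forms}\label{sec:pure}

From now on $p=2$. We use two kinds of objects over a coefficient ring.

An \emph{isometry} is a pair $(V,g)$. Here $V$ carries a symplectic form $b$ (put $\epsilon=-1$) or a non-degenerate quadratic form $Q$ with polar form $b$ (put $\epsilon=1$). The automorphism $g$ preserves the form, and $\ov g$ is unipotent. In odd rank, non-degenerate means that the half-discriminant, the integral polynomial $\frac12\det b$, is a unit. It is then a perfect form on the line $\det V$, and the radical of $\ov b$ is spanned by a vector $w$ with $\ov Q(w)\neq0$. An \emph{orientation} identifies $\det V$, with its form, with a fixed line over $\O$.

A \emph{bilinear space} is a module $W$ with a perfect bilinear form $\beta$ whose asymmetry $a$, defined by $\beta(y,x)=\beta(ax,y)$, is residually unipotent. The map $a$ preserves $\beta$ and has determinant $1$. The left and right orthogonals of an $a$-stable summand agree.

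\begin{defn}
A functor $F$ between groupoids of such objects, compatible with base change, has the \emph{lifting property} if the following hold for every $A\to A_0$.
\begin{enumerate}
\item[(L1)] For $X_0$ over $A_0$, every lift of $F(X_0)$ to $A$ is isomorphic, as a lift, to $F(X)$ for some lift $X$ of $X_0$.
\item[(L2)] For $X_1,X_2$ over $A$ and an isomorphism $f_0$ between them over $A_0$, every isomorphism $F(X_1)\to F(X_2)$ lifting $F(f_0)$ equals $F(f)$ for some isomorphism $f$ lifting $f_0$.
\end{enumerate}
\end{defn}

This property is stable under composition, products, and pullback. The errors to be corrected below are forms with values in the $k$-vector space $J$. We treat them one coordinate at a time as forms over $k$, where signs do not matter.

\begin{lem}\label{lem:triangular}
Let $U\subset V$ be $k$-vector spaces. A quadratic form on $V$ vanishing on $U$ is $c(x,x)$ for a bilinear form $c$ with $c(U,V)=0$. If it also vanishes at some $w\notin U$, we may take $c(V,w)=0$ as well. An alternating form vanishing on $U\times U$ is $c+c^T$ with $c(U,V)=0$.
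\end{lem}

\begin{proof}
Choose a basis which begins with a basis of $U$ (and ends with $w$), and take $c$ lower triangular.
\end{proof}

\subsection{The Wall Form}
Call an isometry $(V,g)$ \emph{admissible} if $1-g$ has constant rank. Its \emph{Wall space} is $U=(1-g)V$, with the form
\begin{equation}\label{eq:wall}
\beta((1-g)x,u)=b(x,u)\qquad(x\in V,\ u\in U).
\end{equation}
This is well defined because $\ker(1-g)$ is orthogonal to $U$. Expanding the definition gives, on $U$,
\[
\beta+\epsilon\beta^T=b,\qquad \beta(u',u)=-\epsilon\beta(gu,u'),\qquad \beta(u,u)=Q(u)\ \text{ if }\epsilon=1.
\]
If $\ov\beta(\cdot,u)=0$, then $u$ lies in the radical of $\ov b$ and, when $\epsilon=1$, has $\ov Q(u)=0$. Hence $u=0$. So $U$ is a bilinear space with $a=-\epsilon g$, and $\det g=(-\epsilon)^{\rk U}$. Equation \eqref{eq:wall} recovers $g$ from $(U,\beta)$.

\begin{lem}\label{lem:wall}
On admissible isometries of even rank, $(V,g)\mapsto U$ has the lifting property. In odd rank, $(V,g)\mapsto(U,\det V)$ has the lifting property.
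\end{lem}

\begin{proof}
For (L1), lift $V_0$ with its form to some $V$. In odd rank, rescale $Q$ to obtain the prescribed $\det V$. This is possible because $1+J$ is a $2$-group. Lift the inclusion of $U_0$ to a linear map $\pi:U\to V$.

The error $\pi^*b-(\beta-\beta^T)$ if $\epsilon=-1$, or $Q(\pi u)-\beta(u,u)$ if $\epsilon=1$, has the form $c+c^T$, respectively $c(u,u)$. By \eqref{eq:wall} the map $\ov V\to\ov U^\vee$ is onto, so $c(u,u')=\ov b(hu,u')$ for some $h$. Replacing $\pi$ by $\pi-h$ removes the error.

Define $\iota:V\to U$ by $\beta(\iota x,u)=b(x,\pi u)$, and put $g=1-\pi\iota$. If $\epsilon=1$, then
\[
Q(gx)=Q(x)-b(x,\pi\iota x)+\beta(\iota x,\iota x)=Q(x),
\]
and the same expansion shows that $g$ preserves $b$ if $\epsilon=-1$. The map $\iota$ lifts $1-g_0$, so it is onto. Thus $(V,g)$ is admissible with Wall space $U$.

For (L2), choose a linear lift $f$ of $f_0$ extending the given map $U_1\to U_2$. In odd rank $U_1\neq V_1$, so we can also give $f$ the prescribed determinant. The error $\gamma=f^*b_2-b_1$, or $\gamma=f^*Q_2-Q_1$, vanishes on $\ov U_1$.

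In odd rank we claim that also $\gamma(w)=0$. Write $\gamma=\gamma'+\gamma(w)\lambda^2$ with $\lambda$ linear and $\lambda(w)=1$. By Lemma~\ref{lem:triangular}, $\gamma'(x)=\ov b(h'x,x)$ for some $h'$. So adding $\gamma'$ multiplies the half-discriminant by $1+2\operatorname{tr}h'=1$. Adding $\gamma(w)\lambda^2$ multiplies it by $1+\gamma(w)/\ov Q(w)$, since $\ov V_1=kw\perp\ker\lambda$. As $\det f$ is an isometry, the claim follows.

Lemma~\ref{lem:triangular} now gives $h$ killing $\ov U_1$ with $\gamma=\ov b(h\cdot,\cdot)+\ov b(\cdot,h\cdot)$, or $\gamma(x)=\ov b(hx,x)$. In odd rank we make $\operatorname{tr}h=0$ by adding a map $\ov V_1/\ov U_1\to kw$. Then $f(1-h)$ preserves the forms and induces the given maps. By \eqref{eq:wall} it intertwines $g_1$ and $g_2$.
\end{proof}

The case $g=1$ shows that symplectic spaces, quadratic spaces of even rank, and oriented quadratic spaces of odd rank lift, together with their isomorphisms.

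\subsection{Shrinking a Bilinear Space}
Let $W\neq0$ be a bilinear space. The form $\ov\beta$ is symmetric on $\ker(\ov a-1)$. Define the \emph{sign} of $W$ to be $\delta=-1$ if $\ov\beta$ is alternating there, and $\delta=1$ otherwise. Call $W$ \emph{admissible} if
\begin{itemize}
\item $a-\delta$ has constant rank, with kernel $K$;
\item $\beta|_K$ has constant rank, with radical $K_0$, and is alternating if $\delta=-1$.
\end{itemize}
Then $K^\perp=(a-\delta)W$, $K\cap K^\perp=K_0$, and $K+K^\perp=K_0^\perp$. Hence
\[
K_0^\perp/K_0=E\perp W',\qquad E=K/K_0,\quad W'=K^\perp/K_0 .
\]
Here $W'$ is a bilinear space of smaller rank. If $\delta=-1$, then $E$ is symplectic. If $\delta=1$, then $E$ is perfect and symmetric, and $\ov E$ is not alternating.

\begin{lem}\label{lem:shrink}
On admissible bilinear spaces of a given sign, $W\mapsto(E,W')$ has the lifting property.
\end{lem}

\begin{proof}
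For (L1), split the module over $A_0$ as $K_0\oplus E\oplus W'\oplus C$, with $K=K_0\oplus E$ and $K^\perp=K_0\oplus W'$. Over $A$, define $\beta$ on the first three summands by pulling back the given form on $E\perp W'$. Lift the remaining entries arbitrarily, subject to $\beta(x,r)=\delta\beta(r,x)$ for $x\in C$ and $r\in K$. Then $a-\delta$ kills the summand $K$, and its reduction has kernel $\ov K$. So it has constant rank with kernel $K$, and $W$ is the required lift.

For (L2), choose a linear lift $f$ of $f_0$ which respects $K_0$, $K$, and $K^\perp$ and induces the given maps. We work in $\ov W_1$ and omit bars. The error $\gamma=f^*\beta_2-\beta_1$ vanishes on $K_0^\perp\times K_0^\perp$, and $\gamma(x,r)=\gamma(r,x)$ for $r\in K$. Put
\[
\partial h(x,y)=\beta(hx,y)+\beta(x,hy).
\]
It suffices to write $\gamma=\partial h$ with $h(K_0^\perp)\subset K_0$, since then $f(1-h)$ works.

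The quadratic form $\gamma(x,x)$ factors through $W/K$ and vanishes on $K_0^\perp/K$. The form $\beta+\beta^T$ is perfect on $W/K$. By Lemma~\ref{lem:triangular}, there is $h_1$ killing $K_0^\perp$ with
\[
\gamma(x,x)=(\beta+\beta^T)(h_1x,x)=\partial h_1(x,x).
\]
Now $\gamma-\partial h_1$ is alternating and vanishes on $K_0^\perp\times K_0^\perp$. So it equals $c+c^T$ with $c(W,K_0^\perp)=0$. Write $c(x,y)=\beta(h_2x,y)$. Then $h_2(W)\subset K_0\subset K$, so $\partial h_2=c+c^T$. Take $h=h_1+h_2$.
\end{proof}

\subsection{Marked Spaces}
There is a second way to shrink a space of sign $1$. On $\ov K=\ker(\ov a-1)$, the function $\ov\beta(x,x)$ is the square of a non-zero linear form. Let $\ov P\subset\ov K$ be its kernel. A \emph{marking} of $W$ is a summand $P$ lifting $\ov P$ such that $\beta(x,x)$ factors through a quadratic form $Q$ on $Y=W/P$.

The polar form of $Q$ is
\begin{equation}\label{eq:polar}
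b(x,y)=\beta(x,y)+\beta(y,x)=\beta((1+a)x,y).
\end{equation}
Its residual radical is the line $\ov K/\ov P$, on which $\ov Q\neq0$. So $Y$ is non-degenerate of odd rank. Also $a=-1$ on $P$, so $a$ acts on $Y$ with determinant $(-1)^{\rk P}$. Let $g=\pm a|_Y$, with the sign chosen so that
\begin{equation}\label{eq:det}
\det g=(-1)^{\rk(\ov g-1)}.
\end{equation}

\begin{lem}\label{lem:marked}
The functor $(W,P)\mapsto(Y,g)$, from marked spaces to isometries of odd rank satisfying \eqref{eq:det}, has the lifting property.
\end{lem}

\begin{proof}
Add a $J$-valued alternating form $\gamma$ to $\beta$. This leaves $Q$ unchanged. By \eqref{eq:polar} it changes $a$ by a map $\dot a$ with $\ov\beta(\dot ax,y)=\gamma((1+\ov a)x,y)$. The resulting change in $g$ defines a linear map $\lambda$ from alternating forms on $\ov W$ to $\Lie\SO(\ov Y)$.

We have $\lambda(\gamma)=0$ exactly when $\dot a(\ov W)\subset\ov P$, that is, when $\gamma(\ov K^\perp,\ov P^\perp)=0$. Since $\ov K^\perp$ is a hyperplane in $\ov P^\perp$ and $\gamma$ is alternating, this says that $\gamma$ vanishes on $\ov P^\perp\times\ov P^\perp$. As $\dim\ov P^\perp=\dim\ov Y$, the rank of $\lambda$ is $\binom{\dim\ov Y}{2}$. So $\lambda$ is onto.

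For (L1), lift the surjection $W_0\to Y_0$, and lift $\beta_0$ so that $\beta(x,x)$ is the pullback of the given $Q$. Then use the surjectivity of $\lambda$ to obtain the given $g$.

For (L2), take a linear lift $f$ of $f_0$ inducing the given map $Y_1\to Y_2$. Its error lies in $\ker\lambda$, so it is $c+c^T$ with $c(\ov W,\ov P^\perp)=0$. As in the previous proof, it equals $\partial h$ with $h(\ov W)\subset\ov P$, and $f(1-h)$ works.
\end{proof}

\subsection{Pure and Flagged Objects}

\begin{defn}
A bilinear space $W$ is \emph{pure} if $W=0$, or if $W$ is admissible and $W'$ is pure. Let $\bE(W)=(E_j)_j$ be the list of the spaces $E$ arising at the steps of sign $1$.

A \emph{flag} on $W$ is also defined recursively, and is empty if $W=0$. If $\delta=-1$, we require $W$ to be admissible, and a flag on $W$ is a flag on $W'$. If $\delta=1$, a flag is a marking for which $(Y,g)$ is admissible, together with a flag on the Wall space of $(Y,g)$. For a flagged space, let $\bE(W)=(E_j)_j$ be the list of the lines $\det Y$.

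An isometry is pure, or flagged, if it is admissible and its Wall space is pure, or flagged. Its list $\bE$ is that of the Wall space. Pure and flagged isometries of odd rank are taken to be oriented.
\end{defn}

The rank drops at every step. Every object over $k$ is pure and has a unique flag. In both cases each $E_j$ is a perfect symmetric space with non-alternating reduction.

\begin{prop}\label{prop:lifting}
On pure objects, and on flagged objects, $X\mapsto\bE(X)$ has the lifting property.
\end{prop}

\begin{proof}
Use induction on the rank and Lemmas~\ref{lem:wall}, \ref{lem:shrink}, and \ref{lem:marked}. The symplectic spaces $E$ may be forgotten, by the case $g=1$ of Lemma~\ref{lem:wall}.
\end{proof}

We next raise objects to the power $q$. Let $\mathcal H$ be the set of quotients $h$ of two polynomials in $\ZZ[t]$ with odd values at $1$, such that $h(t^{-1})=t^{q-1}h(t)$. For $h\in\mathcal H$, let $W^h$ be $W$ with the form $\beta(h(a)x,y)$. Its asymmetry is $a^q$. Write $X^{(q)}$ for $(V,g^q)$ when $X=(V,g)$, and for $W^h$, with a specified $h$, when $X=W$.

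\begin{lem}\label{lem:twist}
If $X$ is pure or flagged, then so is $X^{(q)}$, with the same submodules at every step. The list $\bE(X^{(q)})$ is obtained from $\bE(X)$ by multiplying the form on $E_j$ by a constant $c_j\in\ZZ_2^\times$ which depends only on $\ov X$, $q$, and $h$.
\end{lem}

\begin{proof}
Let $s(t)=1+t+\dots+t^{q-1}$. Since $1-g^q=(1-g)s(g)$ and $s(g)$ is invertible, the Wall space of $(V,g^q)$ is $U^h$ with $h(t)=s(-\epsilon t)^{-1}\in\mathcal H$. So it suffices to treat $W^h$.

The maps $a^q-\delta$ and $a-\delta$ differ by an invertible polynomial in $a$. Thus $W^h$ has the same sign as $W$. If $W$ is admissible, then so is $W^h$, with the same $K$ and $K_0$. The form on $E$ is multiplied by $h(\delta)$, and $(W^h)'=(W')^h$. This handles all steps without a marking.

A marking of $W$ is a marking of $W^h$, and $g$ becomes $g^q$. By \eqref{eq:polar}, the polar form on $Y$ becomes $b(u(a)x,y)$ with $u(t)=h(t)s(-t)=u(t^{-1})$. So the Wall form of $Y$ is twisted by $u(a)s(g)^{-1}$. As a function of its asymmetry $-g$, this lies in $\mathcal H$, and the induction continues.

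Over a $\ZZ_2$-flat ring, the half-discriminant of $Y$ is multiplied by $\det(u(a)|_Y)$. The same then holds in general, because by Proposition~\ref{prop:lifting} the universal flagged lift of the Gram matrix of $\ov W$ lives over a power series ring. Finally, the flag filters $Y$ by summands with $a=\pm1$ on the graded pieces, and their ranks and signs depend only on $\ov W$. Hence $\det(u(a)|_Y)$ is a constant of the form $u(1)^iu(-1)^{i'}$.
\end{proof}

\section{Symmetric Forms with an Isometry}\label{sec:model}

Let $\mathcal S_m$ be the $\O$-scheme of invertible symmetric $m\times m$ matrices, with the alternating matrices removed from its special fiber. Put
\[
M_m=\{(S,F)\in\mathcal S_m\times\GL_m : F^TSF=S,\ \det F=1\}.
\]
Every geometric point of $\mathcal S_m$ has an orthonormal basis \cite{albert}. So $\GL_m$ acts transitively on the geometric fibers of the smooth scheme $\mathcal S_m$, and its orbit maps are faithfully flat.

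\begin{prop}\label{prop:model}
Let $M=\prod_jM_{m_j}$, let $x=(S_j,F_j)_j\in M(k)$, and put $d_j=\dim\ker(F_j-1)$. Then $\widehat\O_{M,x}$ is an $\O$-flat normal complete intersection of relative dimension $\sum m_j^2$. Its reduction modulo $\varpi$ is a domain, with tangent space of dimension $\sum(m_j^2+d_j-1)$.
\end{prop}

\begin{proof}
First consider one factor. The group scheme $\{F^TF=1\}$ is a fiber of the orbit map $g\mapsto g^Tg$. It is therefore a flat local complete intersection over $\O$ of relative dimension $\binom m2$. As a scheme it is $Z\times\mu_2$, where $Z$ is the kernel of the determinant, so $Z$ has the same properties. The pullback of $M_m\to\mathcal S_m$ along the orbit map is $\GL_m\times Z$. By descent, $M_m$ is a flat local complete intersection over $\O$ of relative dimension $m^2$, with smooth generic fiber.

The tangent space of $(M_m)_k$ at $(S,F)$ is the kernel of
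\[
(S',N)\mapsto(N^TS+SN+F^TS'F-S',\ \operatorname{tr}N),
\]
with $S'$ symmetric. The matrices $N^TS+SN$ are exactly the alternating matrices. In an orthonormal basis, $N=\operatorname{diag}(1,0,\dots,0)$ maps to $(0,1)$. Symmetric forms modulo alternating forms are the Frobenius twist of the dual of $k^m$. So the cokernel has dimension $d=\dim\ker(F-1)$, and the kernel has dimension $m^2+d-1$.

Next we describe $Z(\ov k)$. Let $S$ be the standard form and $v=(1,\dots,1)$. Then $S(y,y)=S(v,y)^2$, so isometries fix $v$. For odd $m$, it follows that $Z(\ov k)=\Sp(v^\perp)$. For even $m$, the form $S(y,y')+S(v,y)S(v,y')$ is symplectic, and $Z(\ov k)$ is the stabilizer of $v$ in its symplectic group. In both cases $Z_{\ov k}$ is irreducible, and hence so is $(M_m)_{\ov k}$.

There is a point with $d=1$. Indeed, $S$ is isometric to the sum of a symplectic space and an orthonormal line or plane. Take an element with no eigenvalue $1$ on the first summand, and take the identity of the line or the swap of the plane on the second.

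Thus $M_k$ is irreducible and generically smooth. It is Cohen--Macaulay, so it is reduced, and $M$ is normal by Serre's criterion. These properties pass to completions by excellence. Finally, $\prod_j(\GL_{m_j}\times Z)_k$ is faithfully flat over $M_k$ and its reduced subscheme is smooth. The spectrum of one of its completed local rings is therefore irreducible and surjects onto $\Spec\widehat\O_{M_k,x}$. So the reduced ring $\widehat\O_{M_k,x}$ is a domain.
\end{proof}

\section{Minimally Ramified Deformations: Tame Case}\label{sec:tame}

\subsection{Tame Data}
Let $T'$ have index two in a group $T$, let $\sigma\in T\setminus T'$, and let $\kappa=\pm1$. A \emph{conjugate duality of sign $\kappa$} on a representation $W$ of $T'$ is a perfect form $\beta$ with
\begin{equation}\label{eq:conj}
\beta(\sigma\gamma\sigma^{-1}x,\gamma y)=\beta(x,y)\quad(\gamma\in T'),\qquad \beta(y,x)=\kappa\beta(\sigma^2x,y).
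\end{equation}
The second identity says that $\sigma^2$ acts as $\kappa a$, where $a$ is the asymmetry.

A \emph{tame datum} is an object of one of the following four kinds. Each amounts to an object $X$, which records the action of inertia, and an isomorphism $\Phi:X\to X^{(q)}$.
\begin{enumerate}
\item[(a)] A representation $\rho$ of $T_q$ in $H=\Sp(V)$, $\Or(V)$ of even rank, or $\SO(V)$ of odd rank. Here $X=(V,g)$ and $\Phi=\rho(\phi)$. We take $g=\rho(\tau)$ in even rank, and $g=\pm\rho(\tau)$ satisfying \eqref{eq:det} in odd rank.
\item[(b)] A representation $W$ of $T_q$. Here $X=(W,\tau)$, $X^{(q)}=(W,\tau^q)$, and $\Phi=\phi$.
\item[(c)] A representation $W$ of $\langle\tau,\phi^2\rangle$ with a conjugate duality for $\sigma=\phi$. Here $X=(W,\tau)$, $X^{(q)}$ is the dual of $(W,\tau^q)$, and $\Phi(y)=\beta(\cdot,y)$. The relation $a\tau=\tau^{q^2}a$, needed to let $\phi^2$ act, follows from $\beta(\tau^qx,\tau y)=\beta(x,y)$.
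\item[(d)] A representation $W$ of $\langle\tau^2,\phi\rangle$ with a conjugate duality for $\sigma=\tau$. Here $X=(W,\beta)$, $\Phi=\phi$, and $X^{(q)}=W^h$ with $h(t)=(\kappa t)^{(1-q)/2}$. Indeed $\tau\phi\tau^{-1}=\tau^{1-q}\phi$, so \eqref{eq:conj} for $\gamma=\phi$ says that $\Phi:W\to W^h$ is an isomorphism. This implies $\Phi a\Phi^{-1}=a^q$.
\end{enumerate}
In (b)--(d) put $H=\GL(W)$. In (b) and (c), ``flagged'' means pure and $\bE(X)$ is empty. Proposition~\ref{prop:lifting} and Lemma~\ref{lem:twist} hold in these two cases as well, by Lemma~\ref{lem:linear}.

\subsection{The Lifting Rings}
Fix a tame datum over $k$. A \emph{lift} of it is a tame datum on the base change of a fixed $\O$-lift of $V$ (with its form) or of $W$. Fix square roots of the constants $c_j$ in Lemma~\ref{lem:twist}. If $X$ is pure, or has a flag preserved by $\Phi$, then $F_j=\sqrt{c_j}\,\Phi|_{E_j}$ is an isometry of $E_j$. It reduces to $\ov\Phi|_{\ov E_j}$.

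\begin{defn}
A lift is \emph{minimally ramified} if $X$ is pure and $\det F_j=1$ for all $j$. A \emph{flagged lift} is a lift with a flag on $X$, preserved by $\Phi$, such that $\det F_j=1$ for all $j$.
\end{defn}

Both functors are pro-representable, since they are defined by successive closed conditions and by points of formal Grassmannians.

\begin{prop}\label{prop:tame}
Let $R$ represent either functor. Put $m_j=\dim\ov E_j$, and let $x\in M(k)$ be given by the pairs $(\ov E_j,\ov\Phi)$ in fixed bases. A power series ring over $R$ in $\sum m_j^2$ variables is isomorphic to a power series ring over $\widehat\O_{M,x}$ in $\dim H$ variables.
\end{prop}

\begin{proof}
Let $R'$ classify points of $R$ together with bases of the $E_j$ lifting the fixed ones. It is a power series ring over $R$ in $\sum m_j^2$ variables. The Gram matrices and the $F_j$ give a map $\widehat\O_{M,x}\to R'$.

This map is formally smooth. Suppose we are given an $A_0$-point $(X_0,\Phi_0)$ of $R'$ and lifts $(S_j,F_j)$ of its matrices to $A$. Property (L1) gives a lift $X$ with Gram matrices $S_j$. Property (L2) gives a lift $\Phi:X\to X^{(q)}$ of $\Phi_0$ inducing $F_j/\sqrt{c_j}$ on $E_j$. The underlying space of $X$ can be identified with the fixed one compatibly with the identification over $A_0$. In kind (a) this is the case $g=1$ of Lemma~\ref{lem:wall}.

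It remains to show that the relative tangent space has dimension $\dim H$. Work over $k[\xi]$ with $\xi^2=0$. Let $\mathfrak k\subset\Lie H$ consist of the $z$ such that $1+\xi z$ is an automorphism of the constant object $\ov X[\xi]$ acting trivially on every $E_j$. By (L2), every relative tangent vector is obtained by transporting $(\ov X[\xi],\ov\Phi(1+\xi z))$, with its constant bases, by $1+\xi y$, for some $z\in\mathfrak k$ and $y\in\Lie H$. This gives a linear surjection from $\Lie H\oplus\mathfrak k$. If $(y,z)$ is in its kernel, then $y\in\mathfrak k$, and each $y\in\mathfrak k$ occurs with exactly one $z$. So the image has dimension $\dim H$.
\end{proof}

\begin{prop}\label{prop:type}
Let $B$ be a coefficient ring which is a domain of characteristic $2$, and let $\Omega$ be an algebraically closed field containing $B$. A lift over $B$ is minimally ramified if and only if $X_\Omega\simeq\ov X_\Omega$.
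\end{prop}

\begin{proof}
Suppose $X_\Omega\simeq\ov X_\Omega$. A matrix over $B$ with the same rank over $\Omega$ and over $k$ has constant rank. A form over $B$ which is alternating over $\Omega$ is alternating. So the conditions of the first step hold, and the resulting smaller space satisfies the same hypothesis. By induction $X$ is pure. Moreover $\det F_j\in\mu_2(B)=\{1\}$.

Conversely, suppose $X$ is pure. The scheme of isomorphisms $\bE(\ov X)_B\to\bE(X)$ is flat over $B$, being a base change of a product of orbit maps. Let $B'$ be its completed local ring at the identity over $k$. Repeated use of (L2) gives $X_{B'}\simeq\ov X_{B'}$. Since $B'$ is faithfully flat over $B$, the two objects are isomorphic over a field containing $B$. By the Nullstellensatz they are isomorphic over $\Omega$.
\end{proof}

\begin{remark}
By (L2), the map from $\operatorname{Aut}(\ov X)$ to the product of the isometry groups of the $\ov E_j$ is smooth. These groups are irreducible and contain elements with $d_j=1$. So for fixed $\ov X$, the minimally ramified condition is liftable for a dense open set of choices of $\ov\Phi$.
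\end{remark}

\section{Minimally Ramified Deformations in General}\label{sec:general}

\subsection{Decomposing Representations}
Since $\nu(-1)=1$, we may enlarge $\O$ so that $\nu=\eta^2$ for a character $\eta$. After twisting by $\eta^{-1}$, we have $\nu=1$ and $\rhobar$ takes values in $G^1(k)$. We consider $G^1$-valued lifts. For odd $n$ this is a closed condition, since $\Or_n=\mu_2\times\SO_n$. The next argument adapts \cite[\S2.4.4]{cht} and \cite[\S6]{booher}.

\begin{prop}\label{prop:decomp}
The groupoid of $G^1$-valued deformations of $\rhobar$ is equivalent to the product of the deformation groupoids of finitely many tame data. For $B\subset\Omega$ as in Proposition~\ref{prop:type}, a lift over $B$ is $G(\Omega)$-conjugate to $\rhobar$ on $I_L$ if and only if $X_\Omega\simeq\ov X_\Omega$ for each of its tame data.
\end{prop}

\begin{proof}
Let $V$ be a deformation. The group $\Lambda$ acts through a group of odd order, so by Burnside's theorem no irreducible $\theta\neq1$ is self-dual. Thus $b$ vanishes on $V_\theta$ and pairs it perfectly with $V_{\theta^\vee}$. The form $Q$ also vanishes on $V_\theta$, because by averaging it is $c(x,x)$ for a $\Lambda$-invariant bilinear form $c$. Let $\Gamma'_\theta$ be the stabilizer of $\{\theta,\theta^\vee\}$. We obtain an orthogonal decomposition
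\[
V=V^\Lambda\oplus\bigoplus\Ind_{\Gamma'_\theta}^{\Gamma_L}(V_\theta\oplus V_{\theta^\vee}),
\]
where the sum is over $\Gamma_L$-orbits of pairs $\{\theta,\theta^\vee\}$ with $\theta\neq1$.

The summand $V^\Lambda$ is a datum of kind (a). For odd $n$ we first twist it by the determinant of its complement. That complement has even rank, so its determinant is a character valued in $\{\pm1\}$ which is given by the Dickson invariant and does not deform. For the same reason, an orientation of $V$ amounts to one of $V^\Lambda$.

Each $\Gamma'_\theta/\Lambda$ is a group $T_{q'}$. If $\Gamma'_\theta=\Gamma_\theta$, then $V_\theta\oplus V_{\theta^\vee}$ is equivalent to $W_\theta$, a datum of kind (b).

Otherwise $\Gamma_\theta$ has index two in $\Gamma'_\theta$. We may choose the generators of $T_{q'}$ so that $\Gamma_\theta/\Lambda$ is the subgroup in (c) or (d). Lift the corresponding $\sigma$ to $\Gamma'_\theta$. Then $V_\theta\oplus V_{\theta^\vee}$, with its form and its action, is equivalent to $V_\theta$ with the conjugate duality $b(x,\sigma y)$ of sign $\epsilon$.

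We now normalize $\tilde\theta$. As $\dim\theta$ is odd, an unramified twist makes $\det\tilde\theta$ a Teichm\"uller lift. By Fact~\ref{fact:cht}, $\tilde\theta^\sigma\simeq\tilde\theta^\vee\otimes\chi$ for an unramified character $\chi$. Taking determinants shows that $\chi$ has odd order. After twisting by $\chi^{-1/2}$ we have $\tilde\theta^\sigma\simeq\tilde\theta^\vee$. By Schur's lemma, $\tilde\theta$ then has a conjugate duality of some sign $\kappa_\theta$. Tensoring with it identifies conjugate dualities of sign $\epsilon\kappa_\theta$ on $W_\theta$ with those of sign $\epsilon$ on $V_\theta$. This gives a datum of kind (c) or (d).

All these constructions are reversible. In each case $X$ is equivalent to the corresponding space $V^\Lambda$ or $V_\theta\oplus V_{\theta^\vee}$ with its form and its action of inertia. The last assertion follows from Mackey's formula.
\end{proof}

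\subsection{Proofs of the Theorems}

\begin{defn}
A lift of $\rhobar$ is \emph{minimally ramified} if all its tame data are. A \emph{flagged lift} of $\rhobar$ is a lift together with the structure of a flagged lift on each tame datum. Let $R^{\mr}$ and $R^{\fl}$ be the representing rings. With $\ov E_j$ running over the lists of all the residual tame data, regarded as pure objects, put
\begin{equation}\label{eq:excess}
e(\rhobar)=\sum_j\bigl(\dim\ker(\ov\Phi-1\mid\ov E_j)-1\bigr).
\end{equation}
\end{defn}

Minimal ramification is unaffected by isomorphisms and by rescaling the form, so it is a deformation condition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R_i$ and $H_i$ be the minimally ramified lifting rings and the groups of the tame data. Framing both sides of Proposition~\ref{prop:decomp} shows that $R^{\mr}$ with $\sum\dim H_i$ variables adjoined is isomorphic to $\widehat\bigotimes_iR_i$ with $\dim G^1$ variables adjoined. By Proposition~\ref{prop:tame}, $R^{\mr}$ has relative dimension $\dim G^1$, and it agrees up to power series variables with a ring $\widehat\O_{M,x}$.

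Proposition~\ref{prop:model} now gives the ring-theoretic assertions of (1). It also shows that the tangent space of $R^{\mr}/\varpi$ has dimension $\dim G^1+e(\rhobar)$. This proves (2) and the first sentence of (3). Fact~\ref{fact:dim} shows that $R^{\mr}$ defines a component. It has constant type by Propositions~\ref{prop:type} and \ref{prop:decomp}.

Finally, let $R$ be any quotient of $R^\square$ of constant type which is a power series ring in $\dim G^1$ variables, possibly after extending $\O$. By the same two propositions, the lift over $B=R/\varpi$ is minimally ramified. We obtain a surjection $R^{\mr}/\varpi\to B$ between domains of the same dimension. It is an isomorphism, so $e(\rhobar)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normalization}]
For flagged lifts every $m_j$ is $1$, and $M_1$ is smooth. The argument just given shows that $R^{\fl}$ is a power series ring over $\O$ in $\dim G^1$ variables. Let $C\subset R^{\fl}$ be the image of $R^\square$. We show that $R^{\fl}$ is finite and birational over $C$.

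Let $B$ be a quotient of $R^{\fl}/\mathfrak m_CR^{\fl}$ which is a domain. Over $B$ the lift is constant. A marking of a constant space lies in $\{x\in\ov K\otimes B:\beta(x,x)=0\}$, which is $\ov P\otimes B$ because $B$ is reduced. By induction all markings are constant, so $B=k$. Hence $R^{\fl}/\mathfrak m_CR^{\fl}$ is Artinian, and $R^{\fl}$ is finite over $C$.

Over the fraction field of $R^{\fl}$, which has characteristic zero, the polar form on each $Y$ is perfect. So $P=\ker(1+a)$ there, by \eqref{eq:polar}. By induction every marking is defined over the fraction field of $C$. Pull the markings back to summands of the modules underlying the tame data. Their Grassmannian coordinates generate the finite $C$-algebra $R^{\fl}$, so $R^{\fl}$ and $C$ have the same fraction field.

Thus $R^{\fl}$ is the normalization of $C$. The domain $C$ is $\O$-flat of relative dimension $\dim G^1$, so it defines a component by Fact~\ref{fact:dim}.
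\end{proof}

\subsection{Examples}
Let $L'$ be obtained from $L$ by adjoining a square root of a uniformizer. Its Galois group acts by $-1$ on $(1+\mathfrak m_{L'})/(1+\mathfrak m_{L'}^2)$. Class field theory therefore gives a ramified character $\theta$ of $\Gamma_{L'}$ of order $\ell$ whose conjugate is $\theta^{-1}$. The associated tame data are of kind (d).

\begin{example}\label{ex:none}
Let $n\geq4$ and $\nu=1$. For $\theta$, take the datum with $\ov W=k^2$, identity Gram matrix, and $\ov\Phi=1$. It gives a four-dimensional symplectic or orthogonal representation. Add planes $\chi_i\oplus\chi_i^{-1}$, where the $\chi_i^{\pm1}$ are characters of $\Gamma_L$ of $\ell$-power order with distinct restrictions to $\Lambda$. Add a trivial line if $n$ is odd. This gives an $n$-dimensional $\rhobar$ with $e(\rhobar)=1$.

Consider any lift over a coefficient ring $B$ which is a domain of characteristic $2$. The asymmetry $a$ of $W$ is conjugate to $a^q$, so its eigenvalues are roots of unity. Its characteristic polynomial therefore has coefficients in $k$, and so $a$ is unipotent. Then $\beta+\beta^T=\beta((1+a)\cdot,\cdot)$ is a degenerate alternating form on a plane. It is zero, so $a=1$ and $W$ is pure. Likewise $\tau=1$ on the data of rank one.

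Hence every quotient of $R^\square$ has constant type. By Fact~\ref{fact:dim} and the proof of Theorem~\ref{thm:main}(3), $\Spec R^\square$ has no formally smooth component over any finite extension of $\O$.
\end{example}

\begin{remark}\label{rmk:hyp}
Take $G^1=\Sp_2$, $\rhobar=\Ind\theta$, and $q\equiv3\pmod4$. The datum has rank one and $\kappa=-1$, and (d) reads $\Phi^2=-1$. So there is no lift of determinant one to an unramified extension of $\ZZ_2$.

If $\nu(-1)=-1$, then no lift in characteristic zero is scalar on $I_L$. Such a scalar would be a Frobenius-invariant square root of $\nu|_{I_L}$. For this $\nu$, an unramified $\rhobar$ has no lift which is unramified even up to twist.
\end{remark}

\end{document}
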